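\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Mbar}{\overline{M}_{0,n+1}}
\newcommand{\comp}{\mathsf{c}}
\newcommand{\SYT}{\mathtt{SYT}}
\newcommand{\MTV}{\mathtt{MTV}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\EL}{\mathtt{EL}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}

\title{Labelling Schubert intersections by sums of contents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Certain Schubert intersections, taken with respect to real osculating flags, can be labelled by standard tableaux in three ways: through Gaudin eigenvalues, through Speyer's covering of the moduli space of stable curves, and by sending the points of osculation to infinity one at a time. White proved that the three labellings agree. We give a short proof which does not use the Bethe ansatz. It rests on one rational function attached to a space of polynomials. The residues of this function are the Gaudin eigenvalues, and its behaviour at infinity records the sum of the contents of a partition.
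\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let \( \Gr(r,d) \) be the Grassmannian of \( r \)-dimensional spaces of complex polynomials of degree less than \( d \). A point \( x \in \PP^1 \) determines an osculating flag, given by order of vanishing at \( x \), and hence Schubert varieties \( \Omega(\lambda;x) \). Fix a partition \( \mu \) of \( n \) inside the \( r \times (d-r) \) rectangle, with complement \( \mu^\comp \), and real numbers \( z_1 < \cdots < z_n \). The intersection
\[ \Omega(z)_\mu = \Omega(\square;z_1) \cap \cdots \cap \Omega(\square;z_n) \cap \Omega(\mu^\comp;\infty) \]
has as many points as the set \( \SYT(\mu) \) of standard tableaux of shape \( \mu \).

\subsection{Labelling Schubert intersections}

Two bijections between these sets come from quite different sources. Mukhin, Tarasov and Varchenko~\cite{MTV09} identify \( \Omega(z)_\mu \) with the joint spectrum of the Gaudin Hamiltonians. These operators degenerate to the Jucys--Murphy operators, whose spectrum is \( \SYT(\mu) \), and this gives a bijection \( \MTV \). Speyer~\cite{Spe} extends the intersections over the moduli space of stable curves, where a partition appears at each node. These partitions give a bijection \( \Sp \). We give a new proof of the main theorem of~\cite{Whi}.

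\begin{Theorem}[White]\label{thm:main}
The bijections \( \MTV,\Sp \colon \Omega(z)_\mu \to \SYT(\mu) \) are equal.
\end{Theorem}

\subsection{An elementary description}

White also describes the common labelling directly. Follow a point of \( \Omega(z)_\mu \) as \( z_n \to \infty \), then follow its limit as \( z_{n-1} \to \infty \), and so on. At each stage, record the Schubert cell at infinity which contains the limit.

\begin{Theorem}[White]\label{thm:elementary}
These limits exist, and the partitions recorded form a standard tableau of shape \( \mu \). The resulting map \( \EL \colon \Omega(z)_\mu \to \SYT(\mu) \) equals \( \Sp \). In particular it is a bijection.
\end{Theorem}

\subsection{Method of proof}

The only earlier proof known to us is the one in~\cite{Whi}. It goes through a fourth labelling, due to Marcus, of the critical points of the master function. This requires Bethe vectors, the asymptotics of Reshetikhin and Varchenko, and a study of the discontinuous map from subspaces to critical points. The comparison of \( \EL \) with \( \Sp \) uses Levinson's theorem~\cite{Lev} relating Speyer's families for different numbers of marked points.

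We use none of this. Apart from standard facts, we quote only the theorems needed to define the labellings. To each \( X \in \Gr(r,d) \) we attach a rational function \( Q_X \), which varies continuously over the whole Grassmannian and has two properties.
\begin{itemize}
\item If \( X \in \Omega(z)_\mu \), its residues are the Gaudin eigenvalues of \( X \).
\item If \( X \) lies in the cell \( \Omega^\circ(\lambda^\comp;\infty) \), then \( u^2Q_X(u) \) tends to the sum of the contents of \( \lambda \) as \( u \to \infty \).
\end{itemize}
Evaluating \( Q \) at one corner of Speyer's family shows that the boxes \( 1,\ldots,q \) have the same total content in \( \MTV(X) \) as in \( \Sp(X) \), for every \( q \). This is Theorem~\ref{thm:main}. The iterated limit of Theorem~\ref{thm:elementary} is a path to the same corner.

The ingredients have precedents. The first property of \( Q_X \) is a known formula for a coefficient of the Gaudin differential operator~\cite[\S4]{MTV13}. The second is a consequence of the indicial equation at infinity, as in~\cite[\S3.2]{MTV09}. We prove both. The Jucys--Murphy limit is studied in~\cite{CFR,MTV13}. Labelling by means of widely separated roots of the Wronskian goes back to Eremenko and Gabrielov~\cite{EG} and Purbhoo~\cite{Pur}, and Rybnikov~\cite{Ryb} relates limits of Gaudin spectra to opers on degenerate curves. Karp and Purbhoo~\cite{KP} express all Pl\"ucker coordinates of \( X \) as eigenvalues, a much deeper result which we do not need. What is new here is the observation that \( Q_X \) alone suffices to compare the labellings.

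\subsection{Structure of paper}

Section~\ref{sec:schubert} defines \( \EL \) and \( Q_X \). Sections~\ref{sec:mtv} and~\ref{sec:speyer} define \( \MTV \) and \( \Sp \), and each ends with the one proposition that we need about that labelling. The two theorems are proved in Sections~\ref{sec:el-sp} and~\ref{sec:mtv-sp}. They are trivial for \( n=1 \), so from Section~\ref{sec:mtv} onwards we assume \( n \ge 2 \).

\section{Schubert intersections}\label{sec:schubert}

We first fix notation for Schubert cells and Wronskians, and then introduce the function \( Q_X \).

\subsection{Preliminaries}

All partitions lie in the \( r \times (d-r) \) rectangle. The box in row \( i \) and column \( j \) has \emph{content} \( j-i \), and \( c(\lambda) \) is the sum of the contents of the boxes of \( \lambda \). For a standard tableau \( T \), let \( c_T(a) \) be the content of the box containing \( a \). These numbers determine \( T \), because the boxes which can be added to a given partition have distinct contents.

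Say that \( X \in \Gr(r,d) \) has \emph{type} \( \lambda \) if its nonzero elements have degrees \( \lambda_i+r-i \), for \( 1 \le i \le r \). The spaces of type \( \lambda \) form the cell \( \Omega^\circ(\lambda^\comp;\infty) \). Its closure \( \Omega(\lambda^\comp;\infty) \) consists of the spaces whose type is contained in \( \lambda \).

The \emph{Wronskian} of \( X \) is the nonzero polynomial \( \Wr(X) = \det(f_j^{(i-1)}) \), where \( f_1,\ldots,f_r \) is a basis of \( X \). We regard it as defined up to a scalar, and as such it is continuous in \( X \). It has degree \( |\lambda| \) when \( X \) has type \( \lambda \), and it vanishes at \( x \in \CC \) exactly when \( X \in \Omega(\square;x) \). Therefore
\[ \Omega(z)_\mu = \Big\{ X \text{ of type } \mu \;\Big|\; \Wr(X) = \prod_{a=1}^n (u-z_a) \Big\}. \]
For an invertible affine map \( \phi \) of \( \CC \), put \( X \circ \phi = \{ f \circ \phi \mid f \in X \} \). This space has the same type as \( X \), and its Wronskian is \( \Wr(X) \circ \phi \).

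\subsection{The elementary labelling}\label{sec:el-def}

Let \( P_n = \{ z \in \RR^n \mid z_1 < \cdots < z_n \} \).

\begin{Theorem}[\cite{MTV09}]\label{thm:real}
For \( z \in P_n \), the intersection \( \Omega(z)_\mu \) is reduced and consists of \( \#\SYT(\mu) \) real points.
\end{Theorem}

These sets therefore form a covering space of \( P_n \), and a point can be continued uniquely along any path in \( P_n \).

Given \( X \in \Omega(z)_\mu \), set \( X^{(n)} = X \). Suppose that \( q \ge 2 \) and \( X^{(q)} \in \Omega(z_1,\ldots,z_q)_{\lambda} \), where \( |\lambda| = q \). Continue this point along the path \( (z_1,\ldots,z_{q-1},s) \), \( s \ge z_q \), and let \( X^{(q-1)} \) be its limit as \( s \to \infty \). Then \( \EL(X) \) is the chain of the types of \( X^{(1)},\ldots,X^{(n)} \). We show in Section~\ref{sec:el-sp} that this recursion is well defined.

\subsection{A rational function}

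Let \( W = \Wr(X) \), and let
\[ D_X = \partial^r + b_1(u)\partial^{r-1} + b_2(u)\partial^{r-2} + \cdots + b_r(u), \qquad \partial = d/du, \]
be the monic differential operator with kernel \( X \). (If \( r=1 \), put \( b_2=0 \).) Define
\[ Q_X(u) = \frac{W''(u)}{2W(u)} - b_2(u). \]
We have \( D_Xf = \Wr(f_1,\ldots,f_r,f)/\Wr(f_1,\ldots,f_r) \). Hence \( Q_X = N/W \), where the coefficients of the polynomials \( N \) and \( W \) are polynomial functions of a basis of \( X \). In particular, \( Q_X(u) \) \emph{is continuous in \( (X,u) \) wherever \( \Wr(X)(u) \ne 0 \)}. The chain rule gives
\begin{equation}\label{eq:covariance}
Q_{X \circ \phi}(v) = \alpha^2\, Q_X(\phi(v)) \qquad \text{for } \phi(v) = \alpha v + \beta .
\end{equation}

\begin{Lemma}\label{lem:content}
If \( X \) has type \( \lambda \), then \( \lim_{u \to \infty} u^2 Q_X(u) = c(\lambda) \).
\end{Lemma}

\begin{proof}
Put \( d_i = \lambda_i+r-i \) and \( m = |\lambda| \). As \( \rho \to \infty \), the space \( X \circ (v \mapsto \rho v) \) tends to the span \( E \) of the monomials of degrees \( d_i \), whose Wronskian is a monomial of degree \( m \). By continuity and~\eqref{eq:covariance}, \( \rho^2Q_X(\rho) \to Q_E(1) \).

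Now \( D_E = u^{-r}\prod_i (u\partial - d_i) = \sum_k \beta_k u^{-k}\partial^{r-k} \) for some constants \( \beta_k \), with \( \beta_0=1 \). Apply both expressions to \( u^{x+r-1} \), set \( u=1 \), and divide by \( x(x+1)\cdots(x+r-1) \). This gives
\[ 1 + \frac{\beta_1}{x} + \frac{\beta_2}{x(x+1)} + \cdots
 = \prod_{i=1}^r \frac{x+i-1-\lambda_i}{x+i-1}
 = \prod_{(i,j) \in \lambda} \Big( 1 - \frac{1}{x-(j-i)} \Big), \]
where the last product telescopes along each row. Comparing coefficients of \( x^{-2} \) at \( x = \infty \), we find \( \beta_2 = \binom{m}{2} - c(\lambda) \). So \( Q_E(1) = \binom{m}{2} - \beta_2 = c(\lambda) \).
\end{proof}

\section{The MTV labelling}\label{sec:mtv}

We recall how points of \( \Omega(z)_\mu \) correspond to Gaudin eigenvalues, and show how to recover the eigenvalues from \( Q_X \).

\subsection{Bethe algebras}

Let \( e_{ij}^{(a)} \) be the matrix unit \( e_{ij} \) acting on the \( a \)th factor of \( (\CC^r)^{\otimes n} \). For \( z \in P_n \), put \( e_{ij}(u) = \sum_a e_{ij}^{(a)}/(u-z_a) \) and \( M_{ij} = \delta_{ij}\partial - e_{ji}(u) \). Following~\cite{MTV09}, form the row determinant
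\[ \Dd = \sum_{\sigma \in S_r} \sgn(\sigma)\, M_{1\sigma(1)} \cdots M_{r\sigma(r)} = \partial^r + B_1(u)\partial^{r-1} + \cdots + B_r(u). \]
The coefficients of the \( B_k(u) \), expanded at infinity, commute with each other. They preserve the space \( S^\mu \) of \( \mathfrak{gl}_r \)-highest weight vectors of weight \( \mu \), which is the irreducible \( S_n \)-module of shape \( \mu \). The \emph{Bethe algebra} is the algebra which they generate on \( S^\mu \). Writing \( (a,b) \) for the transposition of two tensor factors, the \emph{Gaudin Hamiltonians} are
\[ H_a(z) = \sum_{b \ne a} \frac{(a,b)}{z_a-z_b}, \qquad 1 \le a \le n. \]

\begin{Theorem}[{\cite{MTV09,MTV11}}]\label{thm:mtv}
Let \( z \in P_n \). The Bethe algebra is generated by the \( H_a(z) \), and is diagonalisable with simple spectrum. The map \( \chi \mapsto \ker \chi(\Dd) \) is a bijection from its characters to \( \Omega(z)_\mu \).
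\end{Theorem}

If \( X = \ker\chi(\Dd) \), we call the numbers \( h_a = \chi(H_a(z)) \) the \emph{Gaudin eigenvalues} of \( X \).

\subsection{The labelling}\label{sec:mtv-def}

Let \( y = y(\tau) \) be a path in \( P_n \), starting at \( z \), along which
\begin{equation}\label{eq:path}
y_a \to \infty \quad (1 \le a \le n), \qquad y_a/y_{a+1} \to 0 \quad (1 \le a < n).
\end{equation}
Then \( y_aH_a(y) \) tends to the Jucys--Murphy operator \( \sum_{b<a}(a,b) \). The joint eigenvalues of the Jucys--Murphy operators on \( S^\mu \) are the vectors \( (c_T(a))_a \) for \( T \in \SYT(\mu) \), each occurring once~\cite{OV}. Continue the Gaudin eigenvalues of \( X \) along the path, to a joint eigenvalue \( (h_a(y))_a \) of the \( H_a(y) \). By definition, \( \MTV(X) \) is the tableau \( T \) for which
\begin{equation}\label{eq:mtv-def}
y_a h_a(y) \longrightarrow c_T(a) \qquad (1 \le a \le n).
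\end{equation}

\subsection{Eigenvalues as residues}

\begin{Proposition}\label{prp:residue}
The Gaudin eigenvalues of \( X \in \Omega(z)_\mu \) satisfy \( \sum_a h_a = 0 \) and
\[ Q_X(u) = \sum_{a=1}^n \frac{h_a}{u-z_a}. \]
\end{Proposition}

\begin{proof}
The first claim holds because \( \sum_a H_a(z) = 0 \). For the second, only the identity and the transpositions in \( S_r \) contribute to \( B_2 \), and they give
\[ B_2(u) = \sum_{i<j} \big( e_{ii}(u)e_{jj}(u) - e_{jj}'(u) - e_{ji}(u)e_{ij}(u) \big). \]
The terms in \( (u-z_a)^{-2} \) cancel, since \( e_{ii}e_{jj} + e_{jj} - e_{ji}e_{ij} = 0 \) on \( \CC^r \) when \( i \ne j \). For \( a<b \), the term in \( (u-z_a)^{-1}(u-z_b)^{-1} \) has coefficient
\[ \sum_{i,j} \big( e_{ii}^{(a)}e_{jj}^{(b)} - e_{ji}^{(a)}e_{ij}^{(b)} \big) = 1 - (a,b), \]
where we have included the summands with \( i=j \), which are zero. As \( W = \prod_a(u-z_a) \), it follows that
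\[ \frac{W''}{2W} - B_2(u) = \sum_{a<b} \frac{(a,b)}{(u-z_a)(u-z_b)} = \sum_a \frac{H_a(z)}{u-z_a}. \]
Now apply the character \( \chi \) for which \( \chi(\Dd) = D_X \).
\end{proof}

In the notation \( Q_X = N/W \), this says that \( h_a = N(z_a)/W'(z_a) \). Thus the Gaudin eigenvalues depend continuously on \( (X,z) \), and continuing \( X \) along a path in \( P_n \) also continues its eigenvalues.

\section{Speyer's labelling}\label{sec:speyer}

We recall Speyer's family, and then describe it in coordinates around one corner of the moduli space.

\subsection{Speyer's family}

Let \( \Mbar \) be the moduli space of stable rational curves with marked points labelled \( 1,\ldots,n,\infty \). A point \( y \in P_n \) gives the curve \( (\PP^1;y_1,\ldots,y_n,\infty) \). The closure of the set of these curves is an associahedron \( \Theta \subset \Mbar(\RR) \). For \( 2 \le q < n \), let \( F_q \subset \Theta \) be the open facet of curves with two components, the first carrying the labels \( 1,\ldots,q \) and the second carrying the rest.

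Speyer's family \( \Ss \) is a closed subscheme of \( \Mbar \times \prod_A \Gr(r,d) \), where \( A \) runs over triples of labels. Its fibre over the curve given by \( y \) is \( \Omega(y)_\mu \). The \( A \)-entry of a point \( X \) of this fibre is \( X \) itself, written in the coordinate which takes the values \( 0,1,\infty \) at the points of \( A \). We need only the triples \( \{1,q,\infty\} \), for which the entry is
\begin{equation}\label{eq:entry}
X \circ \phi_q^y, \qquad \text{where } \phi_q^y(v) = y_1 + (y_q-y_1)v .
\end{equation}

The next theorem collects the results which define Speyer's labelling. Our choice of chain is that of~\cite[\S4.2]{Whi}.

\begin{Theorem}[\cite{Spe}]\label{thm:speyer}
\begin{enumerate}
\item The map \( \Ss(\RR) \to \Mbar(\RR) \) is a covering.
\item A point of \( \Ss \) over a curve in \( F_q \) has a \emph{node label} \( \nu \), a partition of \( q \). The point satisfies the Schubert conditions \( \nu^\comp \) and \( \nu \) at the node, on the first and second components respectively. The first condition says that its \( \{1,q,\infty\} \)-entry lies in \( \Omega(\nu^\comp;\infty) \).
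\item Let \( X \in \Omega(z)_\mu \), and lift a path in \( \Theta \) from \( z \) to \( F_q \), starting at \( X \). The node label \( \mu_q \) of the endpoint depends only on \( X \) and \( q \). With \( \mu_1 = \square \) and \( \mu_n = \mu \), the sequence \( \mu_1 \subset \cdots \subset \mu_n \) is a standard tableau \( \Sp(X) \), and \( \Sp \) is a bijection.
\end{enumerate}
\end{Theorem}

\subsection{A corner of the associahedron}

For \( y \in P_n \), put
\begin{equation}\label{eq:t}
t_a(y) = \frac{y_a-y_1}{y_{a+1}-y_1}, \qquad 2 \le a \le n-1.
\end{equation}
These are the usual cubical coordinates, and they identify the interior of \( \Theta \) with \( (0,1)^{n-2} \). We also set \( t_1 = t_n = 0 \).

This parametrisation extends to a continuous map from \( K = [0,1)^{n-2} \) to \( \Theta \). Indeed, cross-ratios embed \( \Mbar \) in a product of projective lines, and
\[ y_b-y_a = (y_b-y_1)(1-t_a \cdots t_{b-1}) \qquad (a<b). \]
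So a cross-ratio of the points labelled \( a<b<k<l \), where \( l=\infty \) is allowed, is a nowhere vanishing continuous function on \( K \) times \( 1 \) or \( (t_b \cdots t_{k-1})^{\pm1} \). If \( t_q \) is the only one of \( t_2,\ldots,t_{n-1} \) to vanish, then the cross-ratios degenerate precisely when \( b \le q < k \), and the curve lies in \( F_q \).

Fix \( X \in \Omega(z)_\mu \), with \( \Sp(X) = (\mu_1 \subset \cdots \subset \mu_n) \). Since \( K \) is convex, the map \( K \to \Theta \) has a unique continuous lift to \( \Ss(\RR) \) taking \( t(z) \) to \( X \). The \( \{1,q,\infty\} \)-entries of this lift are continuous maps
\[ Y_q \colon K \longrightarrow \Gr(r,d), \qquad 2 \le q \le n. \]

\begin{Proposition}\label{prp:face}
Let \( 2 \le q \le n \). If \( t \in K \) and \( t_q = 0 \), then \( Y_q(t) \) has type \( \mu_q \) and Wronskian \( \prod_{a=1}^{q} (v - t_a \cdots t_{q-1}) \).
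\end{Proposition}

\begin{proof}
By~\eqref{eq:entry}, in the interior of \( K \) we have
\[ \Wr(Y_q(t)) = \prod_{a \le q} (v - t_a \cdots t_{q-1}) \prod_{a>q} (1 - t_q \cdots t_{a-1}v). \]
The right side is a nonzero polynomial for every \( t \in K \), so by continuity the identity holds on all of \( K \). When \( t_q=0 \), the second product is \( 1 \) and the Wronskian has degree \( q \).

On a dense subset of \( \{t_q=0\} \) we have \( Y_q(t) \in \Omega(\mu_q^\comp;\infty) \). For \( q<n \) this is Theorem~\ref{thm:speyer}, and for \( q=n \) it follows from~\eqref{eq:entry}. The Schubert variety is closed, so the same holds whenever \( t_q=0 \). Thus the type of \( Y_q(t) \) is contained in \( \mu_q \). It has size \( q \), so it equals \( \mu_q \).
\end{proof}

\section{Agreement with the elementary labelling}\label{sec:el-sp}

We keep \( X \), \( \mu_q \) and \( Y_q \) as above. The limits defining \( \EL(X) \) will be obtained by letting \( t_{n-1},\ldots,t_2 \) tend to zero in turn.

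\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
Let \( 2 \le q \le n \) and \( y \in P_q \). Extend the notation~\eqref{eq:t} by setting \( t(y) = (t_2(y),\ldots,t_{q-1}(y),0,\ldots,0) \in K \), and define
\[ Z(y) = Y_2(t(y)) \circ (\phi_2^y)^{-1}. \]
This is continuous on \( P_q \), and \( Z(z) = X \).

By~\eqref{eq:entry}, we have \( Y_2(t) = Y_q(t) \circ (v \mapsto t_2 \cdots t_{q-1}v) \) in the interior of \( K \). By continuity the same holds whenever \( t_2 \cdots t_{q-1} \ne 0 \). Hence \( Z(y) = Y_q(t(y)) \circ (\phi_q^y)^{-1} \), and Proposition~\ref{prp:face} gives
\begin{equation}\label{eq:Z}
Z(y) \in \Omega(y)_{\mu_q} \qquad (y \in P_q).
\end{equation}
Therefore \( Z(z_1,\ldots,z_{q-1},s) \) is the continuation of \( Z(z_1,\ldots,z_q) \) used in Section~\ref{sec:el-def}.

Suppose \( q \ge 3 \), and let \( s \to \infty \). Then \( t(z_1,\ldots,z_{q-1},s) \) tends to \( t(z_1,\ldots,z_{q-1}) \), while \( \phi_2^y \) does not change. Since \( Y_2 \) is continuous on \( K \),
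\[ \lim_{s \to \infty} Z(z_1,\ldots,z_{q-1},s) = Z(z_1,\ldots,z_{q-1}). \]
By descending induction, \( X^{(q)} \) is defined and equals \( Z(z_1,\ldots,z_q) \) for all \( q \ge 2 \). It has type \( \mu_q \) by~\eqref{eq:Z}.

Finally, any accumulation point of \( Z(z_1,s) \) as \( s \to \infty \) has Wronskian \( u-z_1 \), so it is the single point of \( \Omega(z_1)_\square \). As \( \Gr(r,d) \) is compact, \( X^{(1)} \) exists and has type \( \square \). Thus \( \EL(X) = \Sp(X) \).
\end{proof}

\section{Agreement of the MTV and Speyer labellings}\label{sec:mtv-sp}

It remains to evaluate \( Q \) at the corner \( t=0 \) in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \( T = \MTV(X) \), and let \( y \) move along a path as in~\eqref{eq:path}. Write \( X(y) \in \Omega(y)_\mu \) for the continuation of \( X \), and \( h_a(y) \) for its Gaudin eigenvalues. Then \( t(y) \to 0 \), and~\eqref{eq:mtv-def} gives
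\begin{equation}\label{eq:limit}
(y_a-y_1)h_a(y) \longrightarrow c_T(a).
\end{equation}
Here we use \( y_1/y_a \to 0 \) for \( a \ge 2 \); for \( a=1 \) both sides are zero. By Proposition~\ref{prp:residue},
\[ (u-y_1)\,Q_{X(y)}(u) = \sum_a h_a(y)\Big( 1 + \frac{y_a-y_1}{u-y_a} \Big) = \sum_a \frac{(y_a-y_1)h_a(y)}{u-y_a}. \]

Fix \( 2 \le q \le n \). Multiply this identity by \( u-y_1 \) and substitute \( u = \phi_q^y(v) \). Since \( Y_q(t(y)) = X(y) \circ \phi_q^y \), equation~\eqref{eq:covariance} turns it into
\[ v^2\, Q_{Y_q(t(y))}(v) = \sum_{a=1}^n \frac{(y_a-y_1)h_a(y)}{1-w_a/v}, \qquad w_a = \frac{y_a-y_1}{y_q-y_1}. \]
Fix \( v>1 \) and pass to the limit along the path. On the right, the numerators converge by~\eqref{eq:limit}, and \( w_a \) tends to \( 0 \), \( 1 \) or \( \infty \) according as \( a<q \), \( a=q \) or \( a>q \). On the left, \( Y_q(t(y)) \to Y_q(0) \). By Proposition~\ref{prp:face} this limit has Wronskian \( v^{q-1}(v-1) \), which is nonzero at our \( v \). Continuity of \( Q \) therefore gives
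\[ v^2\, Q_{Y_q(0)}(v) = c_T(1) + \cdots + c_T(q-1) + \frac{c_T(q)}{1-1/v}. \]

Now let \( v \to \infty \). The space \( Y_q(0) \) has type \( \mu_q \), again by Proposition~\ref{prp:face}, so Lemma~\ref{lem:content} yields
\[ c(\mu_q) = c_T(1) + \cdots + c_T(q). \]
This also holds for \( q=1 \), where both sides vanish. Taking differences, the box \( \mu_q \setminus \mu_{q-1} \) has content \( c_T(q) \) for every \( q \ge 2 \). The tableaux \( \Sp(X) \) and \( T \) thus have the same sequence of contents, and so they are equal.
\end{proof}

\end{document}
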